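# Minimal non-σ-well-ordered linear orders: existence from ♦* and a bound on their cardinality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamei Ramandi forced a minimal non-σ-scattered linear order containing no real or Aronszajn type. We show that $\diamondsuit^*$ implies the existence of $2^{\aleph_1}$ pairwise incomparable such orders, in which every uncountable suborder even contains $\omega_1$. The principle $\diamondsuit$ does not suffice for this. We also prove in ZFC that a minimal non-σ-well-ordered order has cardinality $\aleph_1$, except possibly at successors of certain fixed points of the $\aleph$-function. The exception cannot occur under GCH or if $0^\#$ does not exist.

## 1. Introduction

A linear order is *σ-scattered* (*σ-well-ordered*) if it is a countable union of scattered (well-ordered) suborders. An order is *minimal* with a property if it has the property and embeds into each of its suborders that has it.

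Call $L$ a *Galvin order* if $L$ is not σ-well-ordered and every uncountable suborder of $L$ contains a copy of $\omega_1$. Such an order contains no real type, no Aronszajn type and no copy of $\omega_1^*$. For orders without $\omega_1^*$, being σ-scattered is equivalent to being σ-well-ordered [8, §2]. So a minimal Galvin order is both minimal non-σ-scattered and minimal non-σ-well-ordered. Baumgartner proved that Galvin orders exist, and Galvin asked whether minimal ones do [2, Problem 4].

### Previous results

* Ishiu and Moore [4] proved that under $\mathrm{PFA}^+$ every minimal non-σ-scattered order is a real or Countryman type.
* Lamei Ramandi [7] proved it consistent with GCH that there is a minimal non-σ-scattered order containing no real or Aronszajn type. He later proved the consistency of a minimal Galvin order [8]. Both examples have size $\aleph_1$ and come from specially designed forcing iterations of length $\omega_2$.
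* Cummings, Eisworth and Moore [3] constructed minimal non-σ-scattered orders of every uncountable successor cardinality in the constructible universe $\mathbf L$. Shalev [9] obtained $2^\kappa$ of them in $\mathbf L$ for each regular uncountable $\kappa$ that is not weakly compact. All these examples are $\kappa$-Aronszajn lines.
* In [3, §8] it is left open whether a minimal non-σ-well-ordered order can have cardinality greater than $\aleph_1$. It is noted there that $2^\mu=\mu^+$ excludes examples of cardinality $\mu^+$ and density $\mu$.

### New results

For stationary $S\subseteq\omega_1$, the principle $\diamondsuit^*(S)$ asserts that there are countable families $\mathcal A_\delta$ $(\delta\in S)$ such that for every $A\subseteq\omega_1$ there is a club $C$ with $A\cap\delta\in\mathcal A_\delta$ for all $\delta\in C\cap S$. It implies CH and passes to stationary subsets. By Jensen, it holds in $\mathbf L$.

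**Theorem A.** *Suppose $\diamondsuit^*(S)$ holds for some stationary $S\subseteq\omega_1$. Then there are $2^{\aleph_1}$ minimal Galvin orders of size $\aleph_1$ such that no non-σ-scattered order embeds into two of them.*

This strengthens the main theorems of [7] and [8], and answers Galvin's question positively in $\mathbf L$.

**Theorem B (ZFC).** *Suppose $L$ is a minimal non-σ-well-ordered order with $|L|>\aleph_1$. Then $|L|=\mu^+$, where*

1. *$\operatorname{cf}\mu=\omega$ and $\mu=\aleph_\mu$;*
2. *$\operatorname{cf}([\mu]^\tau,\subseteq)>\mu^+$ for some uncountable cardinal $\tau<\mu$.*

Clause 2 fails if $2^\mu=\mu^+$. It also fails if $0^\#$ does not exist, since Jensen's covering theorem [5] then covers each uncountable set of ordinals by a constructible set of the same size.

Thus the problem of [3] has a negative answer under GCH, and a positive answer would require large cardinals. ZFC alone excludes examples at $\aleph_2$, at $\aleph_{\omega+1}$ and at all limit cardinals. I do not know whether the exceptional case of Theorem B can occur.

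**Theorem C.** *After adding $\aleph_2$ Cohen subsets of $\omega_1$ to a model of GCH, there is no minimal Galvin order. Hence $\diamondsuit^*(S)$ cannot be replaced by $\diamondsuit+\mathrm{GCH}$ in Theorem A.*

**Sources of ideas.** The overwriting and translation maps in §2, and their use in building embeddings, come from [3]. Making new branches avoid the small subtrees is an idea from [8]. Section 3 adapts the notion of capturing from [4]. Section 5 follows the cuts of a point along a chain of models, in the spirit of Kojman and Shelah [6], and uses Shelah's pcf theory [10].

## 2. Proof of Theorem A

Let $S$ be a stationary, co-stationary set of countable limit ordinals such that $\diamondsuit^*(S)$ holds.

A *word* is a function $t$ from a countable ordinal $|t|$ into $\omega\cup\{\infty\}$. The letter $\infty$ is the largest and is called *blank*. The *support* of a word is its set of non-blank positions. A *padding* of a word is an extension of it by blanks. Words neither of which extends the other are compared lexicographically.

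For words $s,t$ and $k<\omega$, let $\varphi_{s,k}(t)$ be the word of length $|t|$ given by
$$\varphi_{s,k}(t)(\xi)=\begin{cases}s(\xi)&\xi<|s|,\\ t(\xi)+k&\text{otherwise,}\end{cases}$$
where $\infty+k=\infty$. We have
$$\varphi_{s,k}\circ\varphi_{s',k'}=\varphi_{s'',k+k'},\tag{1}$$
where $s''=s$ if $|s|\ge|s'|$, and $s''=\varphi_{s,k}(s')$ otherwise.

Using CH, enumerate all words in type $\omega_1$, and let $W_\delta$ consist of the first $\delta$ of them. Fix countable families $\mathcal D_\delta$ $(\delta\in S)$ such that each set $D$ of words satisfies $D\cap W_\delta\in\mathcal D_\delta$ for all $\delta\in S$ in some club.

### The construction

We build a tree $T$ of words with countable levels $T_\alpha$.

* $T_0=\{\emptyset\}$, and $T_{\alpha+1}$ consists of all one-letter extensions of members of $T_\alpha$.
* If $\delta\notin S$ is a limit, $T_\delta$ consists of the paddings to length $\delta$ of members of $T_{<\delta}$.
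* If $\delta\in S$, choose an increasing $\omega$-sequence in $T_{<\delta}$ that meets every member of $\mathcal D_\delta$ which is dense in $T_{<\delta}$. Arrange that its union $t_\delta$ has length $\delta$ and support unbounded in $\delta$. Let $T_\delta$ consist of the paddings as above and the words $\varphi_{s,k}(t_\delta)$ for $s\in T_{<\delta}$ and $k<\omega$.

Here a subset of a tree is *dense* if every node has an extension in it. By induction, using (1), each $T_{<\alpha}$ is closed under initial segments, under paddings of length less than $\alpha$, and under $\varphi_{s,k}$ for $s\in T_{<\alpha}$. Closure under padding makes the choice of $t_\delta$ possible.

If $D$ is dense in $T$, then for club many $\delta$ the set $D\cap W_\delta$ equals $D\cap T_{<\delta}$ and is dense in $T_{<\delta}$. Therefore:

> **(G)** For every dense $D\subseteq T$ there is a club $C$ such that $t_\delta$ has an initial segment in $D$ for all $\delta\in C\cap S$.

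Define
$$L_S=\{t^\frown0:\ t\in T\text{ and the letter }0\text{ does not occur in }t\}.$$
This is an antichain of $T$ of size $\aleph_1$, and we order it lexicographically.

**Lemma 2.1.** *For every $X\subseteq L_S$, one of the following holds.*

*(a) $L_S$ embeds into $X$.*

*(b) There is a club $C$ of limit ordinals such that $\operatorname{supp}(x)\cap\delta$ is bounded in $\delta$ for all $x\in X$ and $\delta\in C$.*

*In case (b), $X$ is σ-well-ordered.*

*Proof.* Let $U$ be the set of initial segments of members of $X$.

*Case 1: $\varphi_{s,k}[T]\subseteq U$ for some $s\in T$ and $k<\omega$.* Put $\beta=|s|+\omega$. The set $P=\{x\restriction\beta:x\in L_S\}$ is a countable antichain, where $x\restriction\beta=x$ if $|x|\le\beta$. The paddings to length $\beta$ of the words $s^\frown w^\frown1$, for $w\in\{0,2\}^{<\omega}$, form a copy of $\mathbb Q$. Let $e$ embed $P$ into this copy. For $x\in L_S$ put
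$$\psi(x)=\begin{cases}e(x)&|x|\le\beta,\\ \varphi_{e(x\restriction\beta),0}(x)&|x|>\beta.\end{cases}$$
Then $\psi$ is an order-preserving map onto an antichain of $T$ whose members all extend $s$. Hence $\varphi_{s,k}\circ\psi$ is an order-preserving map onto an antichain of $U$. Extending each value to a member of $X$ gives (a).

*Case 2: otherwise.* We claim that $D_{s,k}=\{t\in T:\varphi_{s,k}(t)\notin U\}$ is dense for all $s\in T$ and $k<\omega$. Let $r\in T$ with $|r|\ge|s|$, and put $s'=\varphi_{s,k}(r)$. Choose $t\in T$ with $\varphi_{s',k}(t)\notin U$. By padding we may assume $|t|\ge|r|$. Then $\varphi_{r,0}(t)$ extends $r$, and it lies in $D_{s,k}$ by (1).

By (G) and a diagonal intersection, there is a club $C$ of limit ordinals such that $\varphi_{s,k}(t_\delta)\notin U$ whenever $\delta\in C\cap S$, $s\in T_{<\delta}$ and $k<\omega$. So for every $\delta\in C$, all members of $U\cap T_\delta$ are paddings of shorter words. This gives (b).

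Finally assume (b). Pad the members of $X$ to length $\omega_1$, which does not change their order. The set $C\cup\{0\}$ divides $\omega_1$ into half-open intervals, which we call blocks. Each $x\in X$ has support meeting only finitely many blocks, since the supremum of the first $\omega$ such blocks would violate (b).

On each block, the members of $X$ have only countably many restrictions. Number these by integers. For $x\in X$, let $\gamma_0(x)<\dots<\gamma_{n-1}(x)$ be the left ends of the blocks meeting its support, and let $\nu(x)\in\omega^n$ list the numbers of the corresponding restrictions.

Suppose $x\ne y$ and $\nu(x)=\nu(y)$. Let $j$ be least with $\gamma_j(x)\neq\gamma_j(y)$, say $\gamma_j(x)<\gamma_j(y)$. Then $x$ and $y$ agree below $\gamma_j(x)$. On the block starting there, $y$ is blank and $x$ is not, so $x<y$. Thus each fibre of $\nu$ embeds into some lexicographic power $\omega_1^n$ and is well-ordered. ∎

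**Lemma 2.2.** *Let $E$ be a stationary set of limit ordinals disjoint from $S$. Every injective sequence $\langle x_\delta:\delta\in E\rangle$ in $L_S$ is increasing on a stationary set.*

*Proof.* By Fodor's lemma and the countability of the levels, $|x_\delta|>\delta$ for all but nonstationarily many $\delta\in E$. For such $\delta$, the word $x_\delta\restriction\delta$ is a padding of a shorter word. By Fodor's lemma again, this shorter word is constant on a stationary set $E'$. Intersecting with a club, assume $|x_\gamma|<\delta$ whenever $\gamma<\delta$ are in $E'$.

For such $\gamma<\delta$, the words $x_\gamma$ and $x_\delta$ agree below $\gamma$. On $[\gamma,|x_\gamma|)$, the word $x_\delta$ is blank and $x_\gamma$ is not. So $x_\gamma<x_\delta$. ∎

*Proof of Theorem A.* By Lemma 2.2, every uncountable subset of $L_S$ contains a copy of $\omega_1$.

For $\delta\in S$ let $y_\delta=\varphi_{\emptyset,1}(t_\delta)^\frown0\in L_S$. If $E\subseteq S$ is stationary, then $\{y_\delta:\delta\in E\}$ fails (b) of Lemma 2.1, so it contains a copy of $L_S$. The words $1^n{}^\frown2^\frown0$ form a decreasing sequence in $L_S$. Hence
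$$\{y_\delta:\delta\in E\}\text{ is not well-ordered for any stationary }E\subseteq S.\tag{2}$$
It follows that $L_S$ is not σ-well-ordered. By Lemma 2.1 it is a minimal Galvin order.

Suppose $S'$ is another set satisfying our assumptions, $S\setminus S'$ is stationary, and $\Phi:L_S\to L_{S'}$ is an embedding. Applying Lemma 2.2 in $L_{S'}$ to $\langle\Phi(y_\delta):\delta\in S\setminus S'\rangle$ contradicts (2). So $L_S$ does not embed into $L_{S'}$. By minimality, no non-σ-scattered order embeds into both.

Now shrink the stationary set given in the theorem to a stationary, co-stationary set of limit ordinals, and split that into $\aleph_1$ stationary pieces. The nonempty unions of pieces give the required $2^{\aleph_1}$ orders. ∎

## 3. Capturing and partition trees

Fix a sufficiently large regular $\chi$ and a well-order $\lhd$ of $H(\chi)$. A *model* is an elementary submodel of $(H(\chi),\in,\lhd)$ containing the orders and trees under discussion. Skolem hulls in this structure are denoted by $\operatorname{Sk}$.

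A model $M$ *captures* $x\in L$ if there is $Y\in M$ with $x\in Y\subseteq L$ such that $y\le x$ for all $y\in Y\cap M$.

**Lemma 3.1.**

*(a) If $\Phi\in M$ embeds $K$ into $L$, then $M$ captures $x\in K$ if and only if it captures $\Phi(x)\in L$.*

*(b) If $L$ is σ-well-ordered, then $M$ captures every point of $L$.*

*(c) Let $\mathcal P\in M$ be a family of disjoint nonempty convex subsets of $L$ which is σ-well-ordered from left to right. If $x\in J\in\mathcal P\setminus M$, then $M$ captures $x$.*

*Proof.* For (a), take images and preimages of witnesses.

For (b), $x$ lies in some well-ordered $W\in M$. If no point of $W\cap M$ exceeds $x$, use $W$. Otherwise let $w$ be the least such point and use $\{y\in W:y<w\}$.

For (c), use (b) to find $\mathcal Y\in M$ witnessing that $M$ captures $J$ in $\mathcal P$. Each point of $M\cap\bigcup\mathcal Y$ lies in a member of $\mathcal Y\cap M$, which is strictly to the left of $J$. So $\bigcup\mathcal Y$ is a witness for $x$. ∎

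Let $L$ be infinite and contain no $\omega_1^*$. We form a *partition tree* $\mathcal T$ of nonempty convex sets, ordered by reverse inclusion, with root $L$. Singletons are terminal. A node $I$ with at least two points is split as follows.

* If $I$ has a maximum, its immediate successors are $I\setminus\{\max I\}$ and $\{\max I\}$.
* Otherwise, cut $I$ along a cofinal well-ordered sequence into a well-ordered family of convex pieces, each with a point of $I$ to its right.

At limit levels take the nonempty intersections along branches.

Every chain in $\mathcal T$ is countable, since an $\omega_1$-chain would produce a copy of $\omega_1^*$. Hence every singleton is a node, and $|\mathcal T|=|L|$.

A *subtree* is a nonempty subset of $\mathcal T$ closed under predecessors. For a subtree $Z$, let $\partial Z$ be the set of nodes of limit height which are not in $Z$ but have all their predecessors in $Z$. These nodes are pairwise disjoint. If $M$ is a model, then $M\cap\mathcal T$ is an infinite subtree.

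**Lemma 3.2.** *$M$ captures $x$ if and only if $x$ lies in no member of $\partial(M\cap\mathcal T)$.*

*Proof.* This is clear if $x\in M$. Otherwise let $J$ be the first node containing $x$ that is not in $M$. If $J$ has successor height, apply Lemma 3.1(c) to the immediate successors of its parent.

Suppose $J$ has limit height and $Y\in M$ witnesses that $x$ is captured. Let $\mathcal C\in M$ be the set of nodes $I$ such that $I\cap Y$ is a nonempty final segment of $Y$. This is a chain, so it is countable and contained in $M$.

Every predecessor $I$ of $J$ belongs to $\mathcal C$. Indeed, $x\in I\cap Y$ and no point of $Y\cap M$ is to the right of $I$, so by elementarity no point of $Y$ is. Now either $J=\bigcap\mathcal C$, or some member of $\mathcal C$ is contained in $J$. In both cases $J\in M$, a contradiction. ∎

The next lemma is a variant of arguments in [4] and [8].

**Lemma 3.3.** *Suppose all suborders of $L$ of size less than $|L|$ are σ-well-ordered. Suppose $\mathcal T$ is covered by a continuous increasing chain of models $M_i$ with $|M_i|<|L|$ and $\partial(M_i\cap\mathcal T)=\emptyset$. Then $L$ is σ-well-ordered.*

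*Proof.* We use the fact that a sum of σ-well-ordered orders over a σ-well-ordered index set is σ-well-ordered.

Let $\mathcal P_i$ be the partition of $L$ consisting of the singletons in $M_i$ and the tree-minimal nodes outside $M_i$. The latter are immediate successors of nodes in $M_i$. Group two of them together if they have the same parent and no sibling belonging to $M_i$ lies between them. Let each singleton in $M_i$ form its own group.

Each group is well-ordered and convex in $\mathcal P_i$. A group of the first kind is determined by its parent and the first sibling in $M_i$ to its right, if there is one. So there are at most $|M_i|$ groups. The order of the groups is isomorphic to a suborder of $L$ of size less than $|L|$. Hence $\mathcal P_i$ is σ-well-ordered.

For a node $I$, let $i(I)$ be least with $I\in M_{i(I)}$. Put $\mathcal Q_0=\{L\}$. Obtain $\mathcal Q_{n+1}$ by replacing each $I\in\mathcal Q_n$ with the members of $\mathcal P_{i(I)}$ contained in $I$. Each $\mathcal Q_n$ is a σ-well-ordered partition of $L$. It suffices to show that every singleton belongs to some $\mathcal Q_n$.

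If $\{x\}$ does not, the nodes $I_n\in\mathcal Q_n$ containing $x$ strictly decrease, and the ordinals $i(I_n)$ strictly increase. Their supremum $i$ is at most $i(\{x\})$. All predecessors of the limit node $J=\bigcap_nI_n$ lie in $M_i$, so $J\in M_i$. By continuity, $J\in M_{i(I_n)}$ for some $n$. Then $I_{n+1}\in M_{i(I_n)}$, a contradiction. ∎

## 4. Reduction of Theorem B to successors of singular cardinals

In this section $L$ is minimal non-σ-well-ordered and $|L|=\kappa>\aleph_1$. All suborders of size less than $\kappa$ are σ-well-ordered. In particular $L$ contains no $\omega_1^*$. Fix a partition tree $\mathcal T$.

**Lemma 4.1.** *There is an infinite subtree $Z$ with $|\partial Z|>|Z|$.*

*Proof.* Suppose not.

*Case 1: $\kappa$ is singular.* We use the usual device from proofs of Shelah's singular compactness theorem. Let $\langle\kappa_i:i<\operatorname{cf}\kappa\rangle$ be a continuous increasing sequence of cardinals cofinal in $\kappa$, with $\kappa_0\ge\operatorname{cf}\kappa+\aleph_1$. For $\varepsilon\le\omega_1$ define recursively
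$$M_i^\varepsilon=\operatorname{Sk}\bigl(\kappa_i\cup\{L,\mathcal T\}\cup\{F_\zeta:\zeta<\varepsilon\}\bigr).$$
Here $F_\varepsilon:\operatorname{cf}\kappa\times\kappa\to\mathcal T$ is chosen so that $F_\varepsilon[\{i\}\times\kappa_i]\supseteq\partial(M_i^\varepsilon\cap\mathcal T)$ for every $i$.

The models $M_i^{\omega_1}$ form a continuous chain covering $\mathcal T$. If the predecessors of a limit node lie in $M_i^{\omega_1}$, they lie in some $M_i^\varepsilon$ with $\varepsilon<\omega_1$. The node then lies in $M_i^{\varepsilon+1}$. Lemma 3.3 gives a contradiction.

*Case 2: $\kappa$ is regular.* Write $\mathcal T$ as a continuous increasing union of infinite subtrees $Z_\alpha$ $(\alpha<\kappa)$ of size less than $\kappa$. Arrange that every $J\in\partial Z_\alpha$ has a point $x$ with $\{x\}\in Z_{\alpha+1}$. In particular $\partial Z_\alpha\subseteq Z_{\alpha+1}$.

For any parameter $p$ and club many $\alpha$, the model
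$$M_\alpha=\operatorname{Sk}(\alpha\cup\{p,L,\mathcal T,\langle Z_\beta:\beta<\kappa\rangle\})$$
satisfies $M_\alpha\cap\kappa=\alpha$, and hence $M_\alpha\cap\mathcal T=Z_\alpha$.

For $\varepsilon<\omega_1$, let $S_\varepsilon$ be the set of $\alpha$ such that $\partial Z_\alpha$ contains a node of height $\varepsilon$. By Lemma 3.3, $\bigcup_\varepsilon S_\varepsilon$ is stationary. Since $\kappa>\aleph_1$, some $S_\varepsilon$ is stationary. Take the least such $\varepsilon$, and a club $C$ disjoint from all $S_\zeta$ with $\zeta<\varepsilon$.

For $\alpha\in S_\varepsilon\cap C$, choose $J_\alpha\in\partial Z_\alpha$ of height $\varepsilon$, and $x_\alpha\in J_\alpha$ with $\{x_\alpha\}\in Z_{\alpha+1}$. We claim that $x_\alpha$ lies in no member of $\partial Z_\beta$ for $\beta\in C\setminus\{\alpha\}$. This is clear for $\beta>\alpha$. For $\beta<\alpha$, such a member would belong to $Z_\alpha$. It would therefore be a predecessor of $J_\alpha$ and have height less than $\varepsilon$, contradicting $\beta\in C$.

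Split $S_\varepsilon\cap C$ into stationary sets $E_0$ and $E_1$, and let $K=\{x_\alpha:\alpha\in E_0\}$. A model containing $K$ whose trace on $\mathcal T$ is $Z_\alpha$, for some $\alpha\in E_0$, does not capture $x_\alpha$. So $K$ is not σ-well-ordered, and there is an embedding $\Phi:L\to K$.

Take a model containing $\Phi$ whose trace is $Z_\beta$ for some $\beta\in E_1$. It captures $\Phi(x_\beta)$ but not $x_\beta$. This contradicts Lemma 3.1(a). ∎

**Proposition 4.2.** *We have $\kappa=\mu^+$ for some $\mu>\operatorname{cf}\mu=\omega$. Moreover, $L$ has a suborder $X$ with the following properties.*

* **(P1)** *$|X|=\mu^+$, and $X$ embeds into each of its suborders of size $\mu^+$.*
* **(P2)** *$X$ contains no copy of $\omega_1^*$ or of $\mu^+$.*
* **(P3)** *There is $p\in H(\chi)$ such that every model of size less than $\mu$ containing $p$ and $X$ captures all but at most $\mu$ points of $X$.*

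*Proof.* Let $Z$ be any infinite subtree with $|\partial Z|>|Z|$, and put $\mu=|Z|$. Choose $\mu^+$ nodes from $\partial Z$ and one point from each. Let $X$ be the set of these points, and let $J_x$ be the node chosen with $x$.

Let $X'\subseteq X$ have size $\mu^+$. Take a model $M\supseteq Z$ of size $\mu$ with $X'\in M$. For some $x\in X'$ we have $J_x\notin M$, and so $J_x\in\partial(M\cap\mathcal T)$. By Lemmas 3.1 and 3.2, $X'$ is not σ-well-ordered. This proves $\kappa=\mu^+$, (P1) and (P2). Since $\kappa>\aleph_1$, the cardinal $\mu$ is uncountable.

As $Z$ was arbitrary, it also follows that
$$|\partial Z'|\le|Z'|\quad\text{for every infinite subtree }Z'\text{ of size less than }\mu.\tag{3}$$
Write $Z$ as an increasing union of $\operatorname{cf}\mu$ such subtrees $Z'$. If $\operatorname{cf}\mu>\omega$, then $\partial Z$ is covered by the sets $\partial Z'$, so $|\partial Z|\le\mu$. Hence $\operatorname{cf}\mu=\omega$.

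Shrinking $X$, assume that all $J_x$ have the same height $\varepsilon<\omega_1$. Put $p=(L,\mathcal T,Z,\varepsilon)$, and let $M$ be as in (P3). For $\zeta<\varepsilon$, the family of nodes of $Z$ of height $\zeta$ belongs to $M$. It has size at most $\mu$, so it is σ-well-ordered.

By Lemma 3.1, $M$ therefore captures $x\in X$ whenever some predecessor of $J_x$ is outside $M$. For every other $x$, the node $J_x$ belongs to $M$ or to $\partial(M\cap\mathcal T)$. By (3) there are at most $|M|$ such $x$. ∎

## 5. Successors of singular cardinals

Theorem B follows from Proposition 4.2 and the next theorem.

**Theorem 5.1.** *Let $\mu>\operatorname{cf}\mu=\omega$ and $\lambda=\mu^+$. Suppose that $\mu<\aleph_\mu$, or that $\operatorname{cf}([\mu]^\tau,\subseteq)\le\lambda$ for every uncountable cardinal $\tau<\mu$. Then no linear order satisfies (P1)–(P3).*

Suppose $X$ satisfies (P1)–(P3). A set is *small* if it has size at most $\mu$. "Almost all" means all but finitely many.

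### 5.1. Cuts

A *cut* is a nonempty initial segment of $X$ with no last element. By (P2), each cut has cofinality less than $\mu$.

Let $\langle z^c_\xi:\xi<\operatorname{cf}c\rangle$ be the $\lhd$-least increasing cofinal sequence of length $\operatorname{cf}c$ in a cut $c$. For $x\in c$, let $i(c,x)$ be the least $\xi$ with $x\le z^c_\xi$. For an embedding $\Phi:X\to X$, let $\Phi_*c$ be the downward closure of $\Phi[c]$. It is a cut of the same cofinality as $c$.

A cut $c$ is the *$M$-cut of $x$* if $x\in c\in M$ and every point of $c\cap M$ is less than $x$. If $M$ captures $x$ and $x\notin M$, the downward closure of a witness is such a cut. The following facts are immediate from elementarity.

* **(F1)** The $M$-cut of $x$ is contained in every initial segment in $M$ that contains $x$. So it is unique, and it can only shrink when $M$ grows.
* **(F2)** A cut $c\in M$ containing $x$ is the $M$-cut of $x$ if and only if $\sup(M\cap\operatorname{cf}c)\le i(c,x)$.
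* **(F3)** If $\Phi\in M$ and $c$ is the $M$-cut of $x$, then $\Phi_*c$ is the $M$-cut of $\Phi(x)$.

The letters $A,B$ denote countable subsets of $H(\chi)$ containing $p$ and $X$. For $\alpha<\mu$ put $N^B_\alpha=\operatorname{Sk}(B\cup\alpha)$.

* **(F4)** If $\theta$ is regular and uncountable, $\sigma\le\eta<\theta<\mu$, and $\eta,\theta\in N^B_\sigma$, then $\sup(N^B_\eta\cap\theta)=\sup(N^B_\sigma\cap\theta)$.

To see (F4), fix a Skolem function with parameters from $B$. The supremum of its values below $\theta$ on tuples from $\eta$ is less than $\theta$ and belongs to $N^B_\sigma$.

Call $x$ *$B$-regular* if for every $\alpha<\mu$ it has an $N^B_\alpha$-cut, which we denote by $c^B(\alpha,x)$. By (P3), the points that are not $B$-regular form a small set. The *$B$-walk* of a $B$-regular point $x$ is defined by
$$\theta^B_{-1}(x)=0,\qquad c^B_k(x)=c^B(\theta^B_{k-1}(x),x),\qquad \theta^B_k(x)=\operatorname{cf}c^B_k(x)\qquad(k<\omega).$$

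By (F2), the cardinals $\theta^B_k(x)$, $k<\omega$, are uncountable and strictly increasing. They are also cofinal in $\mu$. Otherwise, with $\sigma$ their supremum, $c^B(\sigma,x)$ would belong to $N^B_{\theta^B_{k-1}(x)}$ for almost all $k$. It would then equal almost all $c^B_k(x)$, although these have different cofinalities.

### 5.2. Stable points

**Lemma 5.2.** *There is $A$ such that for every $B\supseteq A$, there are $\lambda$ points which are $A$-regular and $B$-regular and have the same $A$-walk and $B$-walk.*

*Proof.* Otherwise there is an increasing sequence $\langle A_\varepsilon:\varepsilon<\omega_1\rangle$ such that $B=A_{\varepsilon+1}$ is a counterexample for $A_\varepsilon$. Avoiding $\aleph_1$ small sets, choose $x$ that is regular for every $A_\varepsilon$ and whose walk changes at every step.

By (F1), the cuts $c_0^{A_\varepsilon}(x)$ are non-increasing in $\varepsilon$. Since $X$ contains no $\omega_1^*$, they are eventually constant. From then on $\theta_0^{A_\varepsilon}(x)$ is constant, so the cuts $c_1^{A_\varepsilon}(x)$ are non-increasing and eventually constant. Continuing through all $k<\omega$, the whole walk is constant from some countable stage on. This is a contradiction. ∎

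Fix such an $A$. For $B\supseteq A$, let $\operatorname{St}(B)$ be the set of points described in Lemma 5.2. Suppose $A\subseteq B\subseteq B'$. By (F1) and induction along the walk, every $B$-regular member of $\operatorname{St}(B')$ lies in $\operatorname{St}(B)$.

Call $P\subseteq X$ *null* if $P\cap\operatorname{St}(B)$ is small for some $B\supseteq A$, and *positive* otherwise. By the preceding remark and Lemma 5.2, the null sets form a proper σ-ideal. It contains all small sets and the complement of each $\operatorname{St}(B)$.

For $A$-regular $x$, omit the superscript $A$ from its walk, and put
$$a(x)=\{\theta_k(x):k<\omega\},\qquad i_k(x)=i(c_k(x),x),\qquad j_k(x)=\min\{\alpha:c_{k+1}(x)\in N^A_\alpha\}.$$
Both $i_k(x)$ and $j_k(x)$ are less than $\theta_k(x)$.

Let $R$ be the union of all the sets $a(x)$. Then
$$R\cap\theta\text{ is bounded in }\theta\text{ for every regular uncountable }\theta<\mu.\tag{4}$$
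Indeed, let $R_k$ be the set of all values $\theta_k(x)$. If $\sigma=\sup(R_{k-1}\cap\theta)<\theta$, then $R_k\cap\theta\subseteq N^A_\sigma$, which has size less than $\theta$. By induction each $R_k\cap\theta$ is bounded, and (4) follows. For $\theta\in R$ write $\theta^-=\sup(R\cap\theta)$.

### 5.3. The use of cardinal arithmetic

For $f,g\in\prod R$, write $f<^*g$ if $f(\theta)<g(\theta)$ for all sufficiently large $\theta\in R$.

**Lemma 5.3.** *There are $G\subseteq R$ and a $<^*$-increasing sequence $\langle g_\gamma:\gamma<\lambda\rangle$ in $\prod R$ such that:*

*(i) every $b\in\prod R$ satisfies $b<^*g_\gamma$ on $G$ for some $\gamma$;*

*(ii) any $\lambda$ members of $\prod R$ have a common $<^*$-bound on $R\setminus G$.*

*Proof.* Any family $\{f_\xi:\xi<\mu\}\subseteq\prod R$ has the $<^*$-bound $\theta\mapsto\sup\{f_\xi(\theta)+1:\xi<\theta^-\}$. So it suffices to find $G$ satisfying (ii) and a family of at most $\lambda$ functions that is $<^*$-cofinal on $G$.

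*Suppose $\mu<\aleph_\mu$.* Then $|R|<\mu$. Discarding a bounded part, assume $|R|<\min R$. Let $J_{<\nu}$ be the ideal of sets $D\subseteq R$ with $\operatorname{pcf}(D)\subseteq\nu$. We use three basic theorems of Shelah ([10]; see [1, §§3–4]):

* any $\lambda$ members of $\prod R$ have a strict upper bound modulo $J_{<\lambda^+}$;
* $J_{<\lambda^+}$ is generated over $J_{<\lambda}$ by a single set $G$, possibly empty;
* for nonempty $G\subseteq R$, the pointwise order on $\prod G$ has cofinality $\max\operatorname{pcf}(G)$.

The third theorem gives the required cofinal family on the generator $G$. By the first sentence of the proof, an ultraproduct of $R$ by an ultrafilter containing no bounded set has cofinality at least $\lambda$. So every member of $J_{<\lambda}$ is bounded in $\mu$, and the first two theorems give (ii).

*Suppose the second hypothesis of Theorem 5.1 holds.* Then also $\operatorname{cf}([\lambda]^\tau,\subseteq)\le\lambda$ for uncountable $\tau<\mu$. Take $G=R$. We show by induction on $\sigma\le\mu$ that $\prod(R\cap\sigma)$ has a pointwise cofinal subset of size at most $\lambda$.

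The only nontrivial case is that $\sigma$ is a limit of members of $R$. Then $\sigma$ is singular by (4). Put $\tau=\operatorname{cf}\sigma+\aleph_1<\sigma$. Let $F$ be the union of the cofinal families already obtained at $\operatorname{cf}\sigma$ ordinals cofinal in $\sigma$.

Each member of $\prod(R\cap\sigma)$ is bounded by the pointwise supremum of at most $\tau$ members of $F$. At a coordinate $\theta>\tau$, any such supremum is less than $\theta$. Take these suprema over a cofinal subset of $[F]^{\le\tau}$ of size at most $\lambda$. Combining them with a cofinal family on $R\cap(\tau+1)$ completes the induction. ∎

**Lemma 5.4.** *There is a decreasing sequence $\langle H_\gamma:\gamma<\lambda\rangle$ of sets of $A$-regular points with the following properties.*

*(a) Each $H_\gamma$ contains $\operatorname{St}(B)$ for some $B\supseteq A$.*

*(b) For each $b\in\prod R$ there is $\gamma$ such that every $y\in H_\gamma$ satisfies $i_m(y)>b(\theta_m(y))$ for almost all $m$.*

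*(c) For each $B\supseteq A$ there is $\gamma_B$ such that for every $y\in H_{\gamma_B}$ and almost all $m$, the cut $c_m(y)$ is the $N^B_\sigma$-cut of $y$ for every $\sigma\in R$ with $\theta_{m-1}(y)\le\sigma<\theta_m(y)$.*

*Proof.* Let $H_\gamma$ consist of the $A$-regular $y$ such that, for almost all $m$,
$$\theta_m(y)\in G\quad\text{and}\quad i_m(y)>g_\gamma(\theta_m(y)).$$
These sets decrease, and (b) follows from Lemma 5.3(i).

For (a), use Lemma 5.3(ii) to find $h\in\prod R$ such that every $A$-regular $y$ has $i_m(y)<h(\theta_m(y))$ for almost all $m$ with $\theta_m(y)\notin G$. Let $B=A\cup\{h,g_\gamma\}$ and $y\in\operatorname{St}(B)$. The model $N^B_{\theta_{m-1}(y)}$ contains $h(\theta_m(y))$ and $g_\gamma(\theta_m(y))$. By (F2), $i_m(y)$ exceeds both, for every $m$. Hence $y\in H_\gamma$.

For (c), apply (b) to $b(\theta)=\sup(N^B_{\theta^-}\cap\theta)$ and use (F2). ∎

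Call a set *dominating* if it meets every $H_\gamma$. By (a), positive sets are dominating. By (b), singletons are not. A union of at most $\mu$ non-dominating sets is non-dominating. In particular, a dominating set meets each $H_\gamma$ in $\lambda$ points.

### 5.4. The first use of minimality

**Lemma 5.5.** *There are a positive set $Q$ of $A$-regular points, an embedding $\Phi:X\to X$ and cardinals $\sigma_0<\sigma_1<\cdots$ with the following properties. For every $x\in Q$, the set $\{\sigma_n:n<\omega\}$ is a final segment of $a(x)$, and*
$$c^A(\sigma_{n+1},x)\in N^A_{e(c^A(\sigma_n,x),\,x)}\qquad(n<\omega),\tag{5}$$
*where $e(c,z)=i(\Phi_*c,\Phi(z))$ for $z\in c$.*

*Proof.* Consider the functions $X\to\lambda$ with small fibres. Write $\rho'\prec\rho$ if $\rho'(x)<\rho(x)$ outside a null set. This relation is well-founded because the null sets form a proper σ-ideal. Fix a $\prec$-minimal $\rho$. Let $X_\gamma$ be the set of $A$-regular $x$ with $\rho(x)\le\gamma$. Each $X_\gamma$ is small.

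For each $A$-regular $x$, choose $b_x\in\prod R$ with $b_x(\theta_k(x))=j_k(x)$ for all $k$. Let $\gamma(x)$ be given by Lemma 5.4(b) for $b_x$.

Choose distinct points $y_\gamma$ $(\gamma<\lambda)$ with
$$y_\gamma\in H_\gamma\cap\bigcap_{x\in X_\gamma}H_{\gamma(x)},$$
subject to one further requirement.

* *Case I: $\{y:a(y)=a\}$ is dominating for some $a$.* Fix such an $a$, and require $a(y_\gamma)=a$.
* *Case II: otherwise.* Require that $a(y_\gamma)\mathbin\triangle a(x)$ be infinite for all $x\in X_\gamma$. This excludes at most $\mu$ values of $a(y_\gamma)$, and hence only a non-dominating set of points.

By (P1) there is an embedding $\Phi:X\to\{y_\gamma:\gamma<\lambda\}$. Write $\Phi(x)=y_{\pi(x)}$ and $B=A\cup\{\Phi\}$. Since $\pi$ is injective and $\rho$ is minimal, $\{x:\pi(x)\ge\rho(x)\}$ is positive. So is
$$Q_0=\{x\in\operatorname{St}(B):\pi(x)\ge\max(\rho(x),\gamma_B)\}.$$

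Let $x\in Q_0$ and $y=\Phi(x)$. Then $x\in X_{\pi(x)}$ and $y\in H_{\gamma_B}\cap H_{\gamma(x)}$. For each $k$, let $m=m(k)$ be determined by
$$\theta_{m-1}(y)\le\theta_{k-1}(x)<\theta_m(y).$$
Then $m(k)\to\infty$. For large $k$, both $c_m(y)$ and $\Phi_*c_k(x)$ are the $N^B_{\theta_{k-1}(x)}$-cut of $y$. For the first this is Lemma 5.4(c). For the second it follows from $x\in\operatorname{St}(B)$ and (F3). Hence, for large $k$,
$$c_m(y)=\Phi_*c_k(x),\qquad\theta_m(y)=\theta_k(x),\qquad m(k+1)=m(k)+1.$$

Thus $a(x)\mathbin\triangle a(y)$ is finite. This rules out Case II, so $a(y)=a$. Moreover, for large $k$,
$$j_k(x)=b_x(\theta_m(y))<i_m(y)=e(c_k(x),x).$$

So each $x\in Q_0$ satisfies the conclusion for some final segment $\{\sigma_n:n<\omega\}$ of $a$. There are only countably many final segments, so one of them works on a positive set $Q$. ∎

Note that $e(c,z)<\operatorname{cf}c$, and that $e(c,z)$ is non-decreasing in $z$.

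### 5.5. The second use of minimality

*Proof of Theorem 5.1.* The set $Q$ is dominating. For $y\in Q$, the cut $c^A(\sigma_1,y)$ belongs to the small set $N^A_{\sigma_1}$. So this cut has a constant value $u$ on some dominating $Y\subseteq Q$.

Choose distinct $w_\gamma\in Y\cap H_\gamma$ for $\gamma<\lambda$. By (P1) there is an embedding $\Psi:X\to\{w_\gamma:\gamma<\lambda\}$. Put
$$B=A\cup\{\Phi,\Psi,u\}\cup\{\sigma_n:n<\omega\}.$$
Since $|Q\cap\operatorname{St}(B)|=\lambda$, there is $x\in Q\cap\operatorname{St}(B)$ such that $y=\Psi(x)$ lies in $H_{\gamma_B}$. Define
$$u_n=c^A(\sigma_n,y),\qquad v_n=\Psi_*c^A(\sigma_n,x).$$

Since $x,y\in Q$, both $u_n$ and $v_n$ have cofinality $\sigma_{n+1}$. Since $x\in\operatorname{St}(B)$, (F3) shows that $v_n$ is the $N^B_{\sigma_n}$-cut of $y$. By (F1) and the difference in cofinalities,
$$v_n\subseteq u_n,\qquad u_{n+1}\subsetneq u_n,\qquad v_{n+1}\subsetneq v_n.$$

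As $u_1=u\in B$, (F1) gives $v_0\subseteq u_1$, so $v_0\ne u_0$. By Lemma 5.4(c), $v_n=u_n$ for almost all $n$. So there is $n$ with
$$v_n\subsetneq u_n\quad\text{and}\quad v_{n+1}=u_{n+1}.$$

By elementarity, choose $z\in(u_n\setminus v_n)\cap N^B_{\sigma_n}$. Then $y<z$. Put $\eta=\max(\sigma_n,e(u_n,z))$, so that $\eta\in N^B_{\sigma_n}\cap\sigma_{n+1}$. Since $e(u_n,y)\le\eta$, applying (5) to $y$ gives
$$v_{n+1}=u_{n+1}\in N^A_\eta\subseteq N^B_\eta.$$

By (F4) and (F2), $v_n$ is also the $N^B_\eta$-cut of $y$. Now (F1) gives $v_n\subseteq v_{n+1}$, a contradiction. ∎

This completes the proof of Theorem B.

## 6. Proof of Theorem C

Let $V'$ be an $\operatorname{Add}(\omega_1,\omega_2)$-extension of a model of GCH. It satisfies GCH and $\diamondsuit$. Suppose $L$ is a minimal Galvin order in $V'$. By Theorem B, $|L|=\aleph_1$, and we take its underlying set to be $\omega_1$.

**Preparation in $V'$.** Write a partition tree $\mathcal T$ of $L$ as a continuous increasing union of countable subtrees $Z_\alpha$ $(\alpha<\omega_1)$. For $x\in L$ let
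$$C_x=\{\alpha:x\text{ lies in a member of }\partial Z_\alpha\}.$$
Equivalently, $\alpha\in C_x$ when the chain $\{I\in Z_\alpha:x\in I\}$ has no last node. This description shows that $C_x$ is countable and closed. By Lemma 3.2, a countable model $M$ containing $\langle Z_\alpha:\alpha<\omega_1\rangle$ captures $x$ exactly when $M\cap\omega_1\notin C_x$.

By Lemma 3.3, $S=\bigcup_xC_x$ is stationary. For $\delta\in S$ choose $x_\delta$ with $\delta\in C_{x_\delta}$. We need three facts.

**(I)** *For every sequence $\langle z_\gamma:\gamma<\omega_1\rangle$ in $L$, some club is disjoint from $C_{z_\gamma}$ for uncountably many $\gamma$.*

Since $L$ is a Galvin order, some well-ordered subset of $L$ contains $z_\gamma$ for uncountably many $\gamma$. Apply Lemma 3.1 to countable models containing that subset.

**(II)** *For every club $E$ there is $\gamma<\omega_1$ such that no $C_x$ contains $E\cap\gamma$.*

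Otherwise choose $z_\gamma$ with $E\cap\gamma\subseteq C_{z_\gamma}$. This contradicts (I).

**(III)** *There is a club $E_0$ such that $\{\delta\in S:C_{x_\delta}\cap E_0\cap\gamma=\emptyset\}$ is stationary for every $\gamma<\omega_1$.*

First, each $\partial Z_\gamma$ is countable. Otherwise choose points $z_\xi$ from $\aleph_1$ distinct members of it. Each $\alpha\ge\gamma$ then belongs to all but countably many $C_{z_\xi}$, contrary to (I).

So there are only countably many chains $\{I\in Z_\gamma:x\in I\}$, and hence only countably many sets $C_x\cap\gamma$. Choose $z_\gamma$ such that $C_{x_\delta}\cap\gamma=C_{z_\gamma}\cap\gamma$ for stationarily many $\delta\in S$. Now (I) gives $E_0$.

**The generic suborder.** By the $\aleph_2$-chain condition, $L$, $\mathcal T$, $\langle Z_\alpha\rangle$, $\langle x_\delta\rangle$ and $E_0$ belong to an intermediate model $W\models\mathrm{CH}$ over which $V'$ is again an $\operatorname{Add}(\omega_1,\omega_2)$-extension. Statements (II) and (III) hold in $W$ by downward absoluteness.

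In $W$, let $\mathbb P$ consist of the functions $q:\alpha\to\{0,1,2\}$, for $\alpha<\omega_1$, such that

* $q^{-1}\{1\}\subseteq S$ and $q^{-1}\{2\}\subseteq S\cap E_0$;
* if $q(\delta)=1$ and $q(\beta)=2$, then $\beta\notin C_{x_\delta}$.

Order $\mathbb P$ by extension. It is σ-closed, atomless and of size $\aleph_1$, so under CH it is forcing equivalent to $\operatorname{Add}(\omega_1,1)$. Thus $V'$ contains a $\mathbb P$-generic function $g$ over $W$ such that $V'$ is a σ-closed extension of $W[g]$.

We claim that $g^{-1}\{1\}$ and $g^{-1}\{2\}$ are stationary in $W[g]$, and hence in $V'$. Work in $W$, and fix a condition $q_0$ and a name $\dot C$ for a club. By (III), choose a countable model $M$ containing all these objects such that $\delta=M\cap\omega_1\in S$ and $q_0$ does not take the value $2$ on $C_{x_\delta}$. Call a condition *safe* if it does not take the value $2$ on $C_{x_\delta}$.

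Let $q\in M$ be safe and let $D\in M$ be dense. Let $E\in M$ be the club of limit ordinals $\nu>\operatorname{dom}q$ such that every extension of $q$ by zeros to a length below $\nu$ has a further extension in $D$ of length below $\nu$. By (II) and elementarity, there is $\nu\in(E\cap\delta)\setminus C_{x_\delta}$.

Since $C_{x_\delta}$ is closed, it misses $[\beta,\nu)$ for some $\beta$ with $\operatorname{dom}q\le\beta<\nu$. Extend $q$ by zeros to length $\beta$, and then into $D\cap M$ with length below $\nu$. The result is safe.

We can therefore build an $M$-generic sequence of safe conditions starting at $q_0$. Its union $q$ has length $\delta$. By safety, $q^\frown1$ is a condition. So is $q^\frown2$, because $\delta\in S\cap E_0$ and $C_{x_\gamma}\subseteq\delta$ for all $\gamma\in S\cap\delta$. Both force $\delta\in\dot C$. This proves the claim.

In $V'$ put $K=\{x_\delta:g(\delta)=1\}$. Since $g^{-1}\{1\}$ is stationary, Lemma 3.1 shows that $K$ is not σ-well-ordered. By minimality there is an embedding $\Phi:L\to K$.

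Take a countable model $M$ containing $\Phi$ and $\langle Z_\alpha\rangle$ such that $\beta=M\cap\omega_1$ satisfies $g(\beta)=2$. Then $M$ captures every point of $K$, including $\Phi(x_\beta)$, but does not capture $x_\beta$. This contradicts Lemma 3.1(a). ∎
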